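\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\XX}{\mathcal X}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HOM}{\mathcal{H}om}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Br}{Br}
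\DeclareMathOperator{\Id}{id}

\begin{document}

\title{Duality for Fibrations in Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a proper morphism of regular noetherian schemes, or a morphism from a regular stack with proper good moduli space to a regular scheme. We prove that the trace $Rf_*f^!\to\Id$ of Grothendieck duality is an isomorphism, and that $R^if_*\OO=0$ for $i>0$, when the generic fibre is birational to a tower of homogeneous spaces of connected linear groups. This extends Koll\'ar's vanishing theorem for these fibrations to mixed characteristic, with arbitrary stabilizers, and to positive characteristic, for smooth groups and stabilizers with split unipotent radical. Finite stabilizers of order divisible by $p$ are allowed. Resolution of singularities is not used.
\end{abstract}

\maketitle
\tableofcontents

\section*{Overview}

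In \cite{Ni} Nironi constructs the right adjoint $f^!$ of $Rf_*$ for algebraic stacks. He also shows that the dualizing sheaf of a tame proper Cohen--Macaulay stack pushes forward to the dualizing sheaf of its moduli scheme. This is one case of a general question: for which morphisms is the trace $Rf_*f^!\to\Id$ an isomorphism? In characteristic zero, by a theorem of Koll\'ar, it is so for every rationally connected fibration between smooth varieties. When a prime $p$ is not invertible, arguments with algebraic cycles prove such a statement only up to $p$-torsion. We remove the torsion for the fibrations that come from linear algebraic groups, and in particular for those that come from the stabilizers of a stack.

Call a smooth affine group $H$ over a field $K$ \emph{admissible} if, over a separable closure $K^s$, its identity component is an extension of a reductive group by a split unipotent group. Finite \'etale groups, reductive groups and their parabolic subgroups are admissible. So is every smooth affine group over a perfect field. An extension $L/K$ is \emph{homogeneous} if $L$ is the function field of a homogeneous space of a connected admissible group, with admissible stabilizers over $K^s$. The space need not have a rational point, and the stabilizers need not be connected. We say that $L/K$ is \emph{of linear type} if there is a field $M\supset L$ such that both $M/L$ and $M/K$ are finite towers of homogeneous extensions.

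\begin{main}
Let $S$ be a regular integral noetherian scheme with function field $K$. Let $\XX$ be a regular integral algebraic stack and $f\colon\XX\to S$ a dominant morphism of finite type with affine diagonal. Suppose that $\XX$ has a good moduli space $X$ which is proper over $S$; for instance $\XX$ may be a proper $S$-scheme or a proper tame Deligne--Mumford stack. If the function field of $X$ is of linear type over $K$, then
\[
\OO_S\xrightarrow{\ \sim\ }Rf_*\OO_\XX\qquad\text{and}\qquad Rf_*f^!\xrightarrow{\ \sim\ }\Id .
\]
\end{main}

The first section is foundational. A perfect complex on a projective family gives a trace on the cohomology of the structure sheaf. We show that, after blowing up the base, this trace does not see what happens away from the generic fibre. It follows that a smooth projective variety $Z$ defines a transfer of degree $\chi(Z,\OO_Z)$. In the second section we use this transfer to make extensions of the ground field which no finite extension of degree prime to $p$ could replace: a Severi--Brauer variety of index $p$ has no zero-cycle of degree prime to $p$, but its Euler characteristic is $1$. A d\'evissage of gerbes then proves the theorem. The last section contains examples, among them the fields of invariants of Noether's problem and the moduli spaces of vector bundles on a curve.

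We do not obtain the theorem for all separably rationally connected generic fibres; see Remark \ref{rem:open}.

\section{Foundation: traces and modifications}

\subsection{History}
Koll\'ar's theorem \cite[Thm 7.1]{Ko} rests on Hodge theory. Outside characteristic zero even the birational case is difficult. It was proved by Chatzistamatiou and R\"ulling, first over perfect fields \cite{CR11} and then for projective morphisms of excellent regular schemes \cite{CR15}. Their method is to let algebraic cycles act on cohomology and to show that cycles which do not dominate the target act as zero. For a fibration, this method is limited by the multiple of the diagonal of the generic fibre that can be decomposed. Accordingly the general theorems of \cite{CR12} and \cite{BER} concern Witt vector cohomology modulo torsion.

We keep the principle that non-dominant correspondences act as zero, but replace cycles with perfect complexes. The trace of a perfect complex is used to split $\OO\to Rf_*\OO$ in Bhatt's work on derived splinters \cite{Bh}. Euler characteristics appear as a substitute for degrees of closed points in \cite{ELW} and \cite{Wi}. The d\'evissage of a gerbe into finite, unipotent, central and adjoint parts follows Springer \cite{Sp} and Borovoi \cite{Bo}.

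\subsection{The trace of a perfect complex}

\begin{ass}
A \emph{base} is an integral noetherian scheme with an ample invertible sheaf. A scheme projective over a base $T$ is then a closed subscheme of some $\PP^N_T$. A \emph{modification} is a projective birational morphism of bases.
\end{ass}

We often use flattening \cite[Thm 5.2.2]{RG}: if a coherent sheaf on a projective $T$-scheme is flat over a dense open $U\subset T$, then its strict transform under a suitable blow-up with centre outside $U$ is flat.

Let $T$ be a base and $Z$ a derived scheme with a closed immersion into $\PP^N_T$. The only non-classical examples we need are derived fibre products of schemes. Let $g\colon Z\to T$ be the projection. A quasicoherent complex $\KK$ on $Z$ is \emph{$T$-perfect} if it has coherent cohomology sheaves and finite Tor-dimension over $T$. Equivalently, its direct image on $\PP^N_T$ is perfect \cite[Exp.~III, \S4]{SGA6}. In that case $Rg_*\KK$ is perfect; denote its rank by $\chi(\KK)$. A class $\eta\in H^i(Z,\OO_Z)$ defines a morphism $\KK\to\KK[i]$, and we put
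\[
\tau_\KK(\eta)=\Tr\bigl(Rg_*\KK\xrightarrow{\ \eta\ }Rg_*\KK[i]\bigr)\in H^i(T,\OO_T).
\]

\begin{lem}\label{lem:formal}
\begin{enumerate}
\item $\tau_\KK(\eta)$ commutes with derived base change along any morphism of bases.
\item $\tau_\KK(g^*\alpha)=\chi(\KK)\alpha$ for $\alpha\in H^i(T,\OO_T)$.
\item If $h\colon Z_1\to Z$ is a $T$-morphism of such derived schemes and $\KK_1$ is $T$-perfect on $Z_1$, then $Rh_*\KK_1$ is $T$-perfect and $\tau_{Rh_*\KK_1}(\eta)=\tau_{\KK_1}(h^*\eta)$.
\item $\tau_\KK(\eta)$ is additive on exact triangles of $T$-perfect complexes on $Z$.
\end{enumerate}
\end{lem}
\begin{proof}
The first three follow from base change, the projection formula and coherence of proper direct images. For the last, $\eta$ is a natural transformation $\Id\to[i]$ of the stable $\infty$-category of complexes on $Z$, so it induces a morphism of cofibre sequences on $T$. Traces are additive for endomorphisms of cofibre sequences of dualizable objects \cite{May,GPS}. A morphism of degree $i$ becomes an endomorphism after extending scalars to the trivial square-zero algebra $\OO_T\oplus\OO_T[i]$, so this applies here.
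\end{proof}

\subsection{Complexes that vanish on the generic fibre}

The base is allowed to be singular, so a d\'evissage into integral subschemes would leave the class of perfect complexes. The next lemma provides a d\'evissage that stays inside it.

\begin{lem}\label{lem:diag}
Let $\FF$ be a coherent sheaf on $\PP^N_T$ which vanishes over the generic point of $T$. There is a modification $T'\to T$ such that the pullback of $\FF$ has a finite filtration, each of whose quotients is a coherent sheaf on $\PP^N_D$, flat over $D$, for some effective Cartier divisor $D\subset T'$.
\end{lem}
\begin{proof}
After a twist, all fibres of $\FF$ are quotients of $\OO^{\oplus r}$ for a fixed $r$. Order polynomials by their values at large integers. We first note that the Hilbert polynomials of quotients of $\OO^{\oplus r}$ on $\PP^N$, over all fields, form a well-ordered set. Indeed, the Hilbert polynomial of a closed subscheme has a Gotzmann form
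\[
\sum_{j=1}^s\binom{m+a_j-j+1}{a_j},\qquad a_1\ge\dots\ge a_s\ge0
\]
\cite[Thm 4.3.2]{BH}. The order corresponds to the lexicographic order on finite non-increasing sequences, which is a well-order. The polynomial of a quotient of $\OO^{\oplus r}$ is a sum of $r$ such polynomials, and a finite sum of well-ordered subsets of an ordered abelian group is well-ordered.

We argue by induction on the largest Hilbert polynomial $\Phi$ of a fibre of $\FF$. If $\Phi=0$ then $\FF=0$. Otherwise let $W\subset T$ be the corresponding stratum of the flattening stratification \cite[Lecture 8]{Mu}. A morphism to $T$ factors through $W$ exactly when the pullback of $\FF$ is flat with Hilbert polynomial $\Phi$. By semicontinuity $W$ is a closed subscheme, and it misses the generic point. Blow it up and pull back $\FF$. Since the stratification commutes with base change, we may assume that $W=D$ is an effective Cartier divisor. Consider
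\begin{equation}\label{eq:step}
0\to\FF_1\to\FF\to\FF|_D\to0,\qquad\FF_1=\OO_T(-D)\cdot\FF .
\end{equation}
The sheaf $\FF|_D$ is flat over $D$, and each fibre of $\FF_1$ is a quotient of the corresponding fibre of $\FF$.

We claim that no fibre of $\FF_1$ has Hilbert polynomial $\Phi$. This is clear outside $D$. Let $(A,\mathfrak m)$ be the local ring of $T$ at a point of $D$, and let $d\in\mathfrak m$ be an equation of $D$. If the claim fails at this point, then
\[
d\colon\FF/\mathfrak m\FF\to d\FF/\mathfrak md\FF
\]
is an isomorphism. Apply the local criterion of flatness to the square-zero ideal $(d)/\mathfrak md\cong A/\mathfrak m$ of $A/\mathfrak md$. It shows that $\FF/\mathfrak md\FF$ is flat over $A/\mathfrak md$. Then $\Spec A/\mathfrak md$ factors through $D$, that is $d\in\mathfrak md$, which is absurd.

By induction $\FF_1$ acquires the required filtration on some modification $T'$. The sequence \eqref{eq:step} remains exact on $T'$, because $\FF|_D$ is flat over $D$ and $D$ pulls back to a Cartier divisor.
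\end{proof}

\begin{prop}\label{prop:vertical}
Let $\KK$ be a $T$-perfect complex on $Z$ which vanishes over the generic point of $T$. There is a modification of $T$ on which $\tau_\KK(\eta)$ becomes zero.
\end{prop}
\begin{proof}
Suppose first that $\KK=\QQ$ is a sheaf which is flat over an effective Cartier divisor $j\colon D\to T$. For $m\gg0$ we have $Rg_*\QQ(m)=j_*M$ with $M$ a vector bundle on $D$. The action of $\eta$ comes from an element of $\Ext^i_D(M,M)=H^i(D,\HOM_D(M,M))$. Therefore $\tau_{\QQ(m)}(\eta)$ lies in the image of the map induced on $H^i$ by
\[
j_*\HOM_D(M,M)\to R\HOM_T(j_*M,j_*M)\xrightarrow{\ \Tr\ }\OO_T .
\]
This composition goes from a torsion sheaf to a torsion-free sheaf, so it is zero. Now use the Koszul complexes
\[
0\to\QQ(m)\to\QQ(m+1)^{\oplus(N+1)}\to\dots\to\QQ(m+N+1)\to0 .
\]
Additivity and descending induction on $m$ give $\tau_\QQ(\eta)=0$.

In general let $\KK$ have Tor-amplitude in $[a,n]$ over $T$, and argue by induction on $n-a$. If $n<a$ then $\KK=0$. The top cohomology $\FF=\mathcal H^n(\KK)$ is a coherent sheaf on the classical scheme underlying $Z$, and its formation commutes with base change. After a modification we may assume that it has a filtration as in Lemma \ref{lem:diag}. Then $\FF$ has Tor-amplitude in $[-1,0]$, and $\tau_\FF(\eta)=0$ by the first case. The fibre of $\KK\to\FF[-n]$ is $T$-perfect, vanishes generically, and has Tor-amplitude in $[a,n-1]$. Additivity concludes the proof.
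\end{proof}

\subsection{The cohomology of a function field}

Let $T$ be a base with function field $K$, and let $L/K$ be finitely generated. A \emph{model} of $L$ is an integral projective $T$-scheme with function field $L$. Models form a directed set under domination, and we put
\[
H^i(L/T)=\varinjlim_Y H^i(Y,\OO_Y).
\]
This is functorial in $L$. If $T_1$ is a model of $L$ and $M/L$ is finitely generated, then by cofinality
\begin{equation}\label{eq:cofinal}
H^i(M/T)=H^i(M/T_1).
\end{equation}

\begin{lem}\label{lem:compare}
Let $\rho\colon Y\to P$ and $b\colon P'\to P$ be modifications of a base with function field $L$. Suppose that for some $d\ge0$ the canonical truncation $\mathcal P$ of the structure sheaf of $Y\times^{\mathbf L}_PP'$ in degrees $\ge-d$ is $P'$-perfect. Then the map $\tau_{\mathcal P}\colon H^i(Y,\OO_Y)\to H^i(P',\OO_{P'})$ satisfies $\tau_{\mathcal P}\circ\rho^*=b^*$. Moreover every $\eta\in H^i(Y,\OO_Y)$ has the same image in $H^i(L/P)$ as $\tau_{\mathcal P}(\eta)$.
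\end{lem}
\begin{proof}
The first assertion holds because $\chi(\mathcal P)=1$. For the second, choose a modification $T$ of $P'$ which dominates $Y$, and let $\Gamma\cong T$ be the graph of $T\to Y$. The pullback $\mathcal P_T$ to $Y\times_P^{\mathbf L}T$ lies in degrees $\le0$, and its $\mathcal H^0$ is the structure sheaf of the classical fibre product. So there is a morphism $\mathcal P_T\to\OO_\Gamma$ of $T$-perfect complexes, which is an isomorphism over the generic point. The traces of $\eta$ on these two complexes are the pullbacks to $T$ of $\tau_{\mathcal P}(\eta)$ and of $\eta$. Apply Proposition \ref{prop:vertical} to the cone.
\end{proof}

The first consequence is a form of the theorem of Chatzistamatiou and R\"ulling in which the modifications need not be regular.

\begin{cor}\label{cor:regular}
If the base $T$ is regular, then $H^i(T,\OO_T)\to H^i(K/T)$ is bijective.
\end{cor}
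\begin{proof}
For every modification $Y\to T$ the sheaf $\OO_Y$ is $T$-perfect. Take $P'=P=T$ and $d=0$ in Lemma \ref{lem:compare}. Its first assertion gives injectivity and its second gives surjectivity.
\end{proof}

\begin{cor}\label{cor:tight}
Let $T$ be any base, and $Z$ a regular integral projective $K$-scheme with function field $L$. Then $H^i(L/T)$ is already the colimit of $H^i(\ZZ,\OO_\ZZ)$ over the models $\ZZ$ whose generic fibre is $Z$.
\end{cor}
\begin{proof}
Let $P$ be such a model and $Y\subset\PP^N_P$ a modification of $P$. As in the last proof, it is enough to find $P'\to P$ as in Lemma \ref{lem:compare} which is an isomorphism over $Z$.

Put $d=\dim Z$ and choose a resolution $F_\bullet\to\OO_Y$ by vector bundles on $\PP^N_P$. The local rings of $P$ at the points of $Z$ are regular of dimension at most $d$. Hence the syzygy $\mathcal S=\operatorname{coker}(F_{d+2}\to F_{d+1})$ is flat over an open neighbourhood $U$ of $Z$. Let $b\colon P'\to P$ be a blow-up with centre outside $U$ for which the strict transform $\mathcal S'$ is flat. The map $b^*\mathcal S\to b^*F_d$ is injective over $U$ and its target is torsion-free, so its image is $\mathcal S'$. The direct image of $\mathcal P$ on $\PP^N_{P'}$ is therefore represented by
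\[
0\to\mathcal S'\to b^*F_d\to\dots\to b^*F_0\to0,
\]
a bounded complex of coherent sheaves flat over $P'$.
\end{proof}

\begin{thm}[Transfer]\label{thm:transfer}
Let $Z$ be a smooth integral projective $K$-scheme. There is a homomorphism
\[
\Tr_Z\colon H^i(K(Z)/T)\to H^i(K/T)
\]
whose composition with $H^i(K/T)\to H^i(K(Z)/T)$ is multiplication by $\chi(Z,\OO_Z)$. If $L/K$ is finitely generated and $Z_L$ is integral, then $\Tr_Z$ and $\Tr_{Z_L}\colon H^i(L(Z)/T)\to H^i(L/T)$ commute with the pullback maps.
\end{thm}
\begin{proof}
By Corollary \ref{cor:tight} and flattening, a class $\beta$ is represented on a model $\ZZ_1$ with generic fibre $Z$ which is flat over a modification $T_1$ of $T$. We set $\Tr_Z(\beta)=\tau_{\OO_{\ZZ_1}}(\beta)$.

By the same corollary, any two choices are dominated by a third on which the representatives agree. So let $(\ZZ_2,T_2)$ dominate $(\ZZ_1,T_1)$, and consider $h\colon\ZZ_2\to\ZZ_1\times_{T_1}T_2$. The morphism $\OO\to Rh_*\OO_{\ZZ_2}$ of $T_2$-perfect complexes is an isomorphism over the generic point. By Lemma \ref{lem:formal} and Proposition \ref{prop:vertical} the two traces agree in $H^i(K/T)$. Thus $\Tr_Z$ is well defined, and its degree is given by Lemma \ref{lem:formal}(2).

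The transfer $\Tr_{Z_L}$ is defined over any model of $L$, using \eqref{eq:cofinal}. Let $Y$ be a model of $L$ dominating $T_1$. Then $\ZZ_1\times_{T_1}Y$ is flat over $Y$ with generic fibre $Z_L$. It is therefore integral and computes $\Tr_{Z_L}$, and the compatibility follows from Lemma \ref{lem:formal}(1).
\end{proof}

\section{Duality for homogeneous fibrations}

\subsection{Acyclic extensions}

\begin{ass}
We fix a prime $p$. Until \S\ref{sec:stacks} all fields and schemes lie over $\mathbb Z_{(p)}$, so fields have characteristic $0$ or $p$. Apart from separable and algebraic closures, field extensions are finitely generated.
\end{ass}

Recall that $L/K$ is regular if $L$ is the function field of a geometrically integral variety. For such an extension and any $K'/K$, we write $L_{K'}$ for the fraction field of $L\otimes_KK'$.

\begin{defn}
A regular extension $L/K$ is \emph{acyclic} if, for every extension $K'/K$ and every base $T$ with function field $K'$, the maps $H^i(K'/T)\to H^i(L_{K'}/T)$ are bijective. A geometrically integral variety is acyclic if its function field is.

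An extension $L/K$ is \emph{$\chi$-split} if $L$ is the function field of a smooth integral projective $K$-scheme $Z$ with $\chi(Z,\OO_Z)$ prime to $p$.
\end{defn}

Acyclicity is preserved by extension of the ground field. By Theorem \ref{thm:transfer}, a $\chi$-split extension induces injections on the groups $H^i(-/T)$. We will use three kinds of $\chi$-split extensions:
\begin{itemize}
\item finite separable extensions of degree prime to $p$;
\item function fields of forms of flag varieties, including products of projective spaces;
\item function fields of torsors under tori.
\end{itemize}
For the last kind, every torus has a smooth projective equivariant compactification \cite{CHS}. Twisting it by the torsor gives a form of a toric variety, which has $\chi(\OO)=1$.

\begin{prop}\label{prop:rules}
Let $K\subset L\subset M$ be fields, with $M$ regular over $K$.
\begin{enumerate}
\item Purely transcendental extensions are acyclic.
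\item If $M/L$ is acyclic, then $M/K$ is acyclic if and only if $L/K$ is.
\item If $M/L$ is $\chi$-split and $M/K$ is acyclic, then $L/K$ is acyclic.
\item If $K_1/K$ is $\chi$-split and $L_{K_1}/K_1$ is acyclic, then $L/K$ is acyclic.
\end{enumerate}
\end{prop}
\begin{proof}
For (2) and (3) consider
\[
H^i(K'/T)\to H^i(L_{K'}/T)\to H^i(M_{K'}/T).
\]
In (2) the second map is bijective, by \eqref{eq:cofinal} applied to a model of $L_{K'}$. In (3) the extension $M_{K'}/L_{K'}$ is again $\chi$-split, so the second map is injective, and the composition is bijective.

For (1) it now suffices to treat $K(t)/K$. Injectivity holds because $\chi(\PP^1,\OO)=1$. By flattening, a class in $H^i(K(t)/T)$ is represented on a modification $Y$ of $P=\PP^1_{T'}$ which is flat over $T'$, for some modification $T'$ of $T$. Since $P$ is smooth over $T'$, the sheaf $\OO_Y$ is $P$-perfect. By Lemma \ref{lem:compare} the class comes from $H^i(P,\OO_P)=H^i(T',\OO_{T'})$.

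For (4) write $K_1=K(Z)$. For any $K'/K$, some component of $Z_{K'}$ has Euler characteristic prime to $p$, and its function field contains $K_1$. So we may assume $K'=K$. In the square
\[
\begin{array}{ccc}
H^i(K_1/T)&\xrightarrow{\ \sim\ }&H^i(L_{K_1}/T)\\[2pt]
\big\uparrow&&\big\uparrow\\[2pt]
H^i(K/T)&\longrightarrow&H^i(L/T)
\end{array}
\]
the transfers $\Tr_Z$ and $\Tr_{Z_L}$, divided by $\chi(Z,\OO_Z)$, are compatible retractions of the vertical arrows. The lower arrow is thus a retract of an isomorphism.
\end{proof}

\subsection{Torsors}

We use the following facts about a smooth connected unipotent group \cite[App.~B, Thm B.3.4]{CGP}. It is split if it becomes split over $K^s$. If it is split, then so are its quotients and its derived group, it is an affine space, and its torsors over any field are trivial. If it is moreover commutative, its $H^2$ over any field vanishes, since this is true of $\mathbb G_a$.

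\begin{prop}\label{prop:torsor}
A torsor $E$ under a connected admissible $K$-group $G$ is acyclic.
\end{prop}
\begin{proof}
First let $A$ be a torus, split by a finite Galois extension $K_1/K$. The norm $R_{K_1/K}(A_{K_1})\to A$ is surjective, its source is rational, and its kernel is a torus. Its generic fibre is a torsor under this kernel, so $A$ is acyclic by Proposition \ref{prop:rules}(1) and (3).

The unipotent radical $U$ of $G$ is defined and split over $K$, so $E\to E/U$ has rational generic fibre. We may therefore assume that $G$ is reductive. We now enlarge $K$ three times by Proposition \ref{prop:rules}(4). Using the variety of Borel subgroups, we may assume that $G$ has a Borel subgroup $B$, with maximal torus $A$. Using $E/B$, we may assume that $E$ is induced from a $B$-torsor. Using the associated $A$-torsor, we may assume that $E$ is trivial. The big cell then shows that $E\cong G$ is birational to the product of $A$ and an affine space.
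\end{proof}

\subsection{Gerbes}

Let $\GG$ be a gerbe of finite type over $K$ with affine stabilizers. It carries a vector bundle on which the stabilizers act faithfully: take one over a finite extension which neutralizes $\GG$, and push it forward. The frame bundle $X$ of this vector bundle is an algebraic space with $\GG=[X/\GL_n]$. Geometrically it is $\GL_n/H$, where $H$ is the stabilizer. We call $X$ a \emph{frame space} of $\GG$.

If $X_1$ and $X_2$ are frame spaces, then $X_1\times_\GG X_2$ is a torsor under a general linear group over each of them, so they are stably birational. We may therefore say that $\GG$ is \emph{acyclic} if its frame spaces are.

\begin{lem}\label{lem:gerbes}
Let $\GG\to\GG'$ be a morphism of such gerbes, $\xi$ the generic point of a frame space $X'$ of $\GG'$, and $\GG_\xi=\GG\times_{\GG'}\xi$.
\begin{enumerate}
\item Suppose that the morphism is surjective on stabilizers and that the gerbe $\GG_\xi$ is acyclic. Then $\GG$ is acyclic if and only if $\GG'$ is.
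\item The same conclusion holds if the morphism is injective on stabilizers and $\GG_\xi$ is an acyclic variety.
\item If the morphism is finite \'etale of degree prime to $p$ and $\GG$ is acyclic, then $\GG'$ is acyclic.
\end{enumerate}
\end{lem}
\begin{proof}
In (1) let $X$ be a frame space of $\GG$. Then $X\times_{\GG'}X'$ is stably birational to $X$, and its generic fibre over $X'$ is a frame space of $\GG_\xi$. In (2) and (3) the space $\GG\times_{\GG'}X'$ is a frame space of $\GG$, and its generic fibre over $X'$ is $\GG_\xi$. Apply Proposition \ref{prop:rules}(2) in the first two cases and \ref{prop:rules}(3) in the last.
\end{proof}

\begin{thm}\label{thm:gerbe}
A gerbe $\GG$ over $K$ whose stabilizer $H$ over $K^s$ is admissible is acyclic.
\end{thm}
\begin{proof}
\emph{Step 1: $\GG=BH$ with $H$ connected and admissible.} The generic fibre of $\GL_n\to\GL_n/H$ is an $H$-torsor, and $\GL_n$ is rational. Apply Propositions \ref{prop:torsor} and \ref{prop:rules}(2).

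\emph{Step 2: $\GG$ is banded by a $K$-group $A$ of multiplicative type, not necessarily smooth.} Embed $A$ in $A'=R_{K_1/K}\mathbb G_m$, with $K_1$ a finite \'etale $K$-algebra, and let $\GG'$ be the induced $A'$-gerbe. The fibres of $\GG\to\GG'$ are torsors under the torus $A'/A$. By Lemma \ref{lem:gerbes}(2) it is enough to treat $\GG'$. Its class lies in $H^2(K,A')=\Br(K_1)$. Let $Z$ be the Weil restriction of a Severi--Brauer scheme over $K_1$ with this class. Then $Z$ is a form of a product of projective spaces, and $\GG'$ is neutral over $K(Z)$. We conclude by Step 1 and Proposition \ref{prop:rules}(4).

\emph{Step 3: $H$ is connected.} We use the rigidification of a gerbe along a normal subgroup of its inertia \cite[Thm A.1]{AOV}. The unipotent radical of $H$, the terms of its derived series and the centre of the reductive quotient are canonical, so they descend to subgroups of the relevant inertia stacks. By Lemma \ref{lem:gerbes}(1) and Step 2 two cases remain: commutative split unipotent stabilizers, and adjoint semisimple stabilizers.

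In both cases the gerbe is neutral, so Step 1 applies. In the first this is the vanishing of $H^2$. In the second, consider the stack of pairs consisting of an object $x$ of $\GG$ and a pinning of $\operatorname{Aut}(x)$. By a pinning we mean a Borel subgroup, a maximal torus in it, and a basis vector of each simple root space. An adjoint group acts simply transitively on its scheme of pinnings \cite[Exp.~XXIV]{SGA3}. So this stack is $\Spec K$, and it gives a section of $\GG$.

\emph{Step 4: $\GG$ is banded by $\mathbb Z/p$.} In characteristic zero this is a case of Step 2. In characteristic $p$ let $\GG'$ be the gerbe induced along $\mathbb Z/p\subset\mathbb G_a$. It is acyclic by Step 3, and the fibres of $\GG\to\GG'$ are torsors under $\mathbb G_a/(\mathbb Z/p)\cong\mathbb G_a$. Apply Lemma \ref{lem:gerbes}(2).

\emph{Step 5: $H$ is finite \'etale.} The fundamental group of $\GG$ is an extension of the absolute Galois group of $K$ by $H$. Divide it by an open normal subgroup meeting $H$ trivially. This gives $\GG=[\Spec K_1/\Pi]$, where $K_1/K$ is finite Galois and
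\[
1\to H\to\Pi\to\operatorname{Gal}(K_1/K)\to1
\]
is an extension of finite groups. Let $\Pi_p$ be a Sylow $p$-subgroup of $\Pi$. The subfield of $K_1$ fixed by $\Pi_p$ has degree prime to $p$ over $K$. By Proposition \ref{prop:rules}(4) we may replace $K$ with it, and so assume that $\Pi_p$ maps onto the Galois group. Then $[\Spec K_1/\Pi_p]$ is a gerbe over $K$, finite \'etale over $\GG$ of degree prime to $p$. By Lemma \ref{lem:gerbes}(3) we may assume that $\Pi$ is a $p$-group.

If $H\ne1$, it contains a subgroup $C$ of order $p$ which is central in $\Pi$. The fibres of $\GG\to[\Spec K_1/(\Pi/C)]$ are gerbes banded by $\mathbb Z/p$. Step 4, Lemma \ref{lem:gerbes}(1) and induction on the order of $H$ finish this case.

\emph{Step 6.} For general $H$, rigidify along the identity component and combine Steps 3 and 5 by Lemma \ref{lem:gerbes}(1).
\end{proof}

\begin{thm}\label{thm:acyclic}
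Every extension $L/K$ of linear type is acyclic.
\end{thm}
\begin{proof}
By Proposition \ref{prop:rules}(2) it suffices to treat a homogeneous space $Y$ of a connected admissible group $G$, with admissible stabilizers. The stack $\GG=[Y/G]$ is a gerbe, and a frame space $X$ of it is acyclic by Theorem \ref{thm:gerbe}. The space $Y\times_\GG X$ is a $G$-torsor over $X$, so it is acyclic by Propositions \ref{prop:torsor} and \ref{prop:rules}(2). It is also a $\GL_n$-torsor over $Y$, hence $Y$ is acyclic.
\end{proof}

Theorem \ref{thm:acyclic} involves no regularity assumption on models, so it has content even when no regular model of $L$ is known to exist.

\subsection{Duality for regular stacks}\label{sec:stacks}

\begin{proof}[Proof of the Main Theorem]
For the first isomorphism we may assume, by flat base change, that $S$ is the spectrum of a regular local ring. It is then a base over $\mathbb Z_{(p)}$ for some $p$. Let $L$ be the function field of $X$. Since $X$ is a good moduli space and the diagonal is affine, $H^i(\XX,\OO_\XX)=H^i(X,\OO_X)$ \cite{Al}. By Chow's lemma \cite[IV.3.1]{Kn} the models $Y$ of $L$ which map to $X$ are cofinal. We obtain maps
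\begin{equation}\label{eq:final}
H^i(S,\OO_S)\to H^i(\XX,\OO_\XX)\to H^i(L/S).
\end{equation}
Their composition is bijective by Corollary \ref{cor:regular} and Theorem \ref{thm:acyclic}.

It remains to see that the second map is injective. The projection $\rho\colon\XX\times_XY\to\XX$ is proper and representable, and it is an isomorphism over a dense open substack. As $\XX$ is regular, $\mathcal A=R\rho_*\OO$ is a perfect complex of rank one. The composition
\[
\OO_\XX\to\mathcal A\to R\HOM(\mathcal A,\mathcal A)\xrightarrow{\ \Tr\ }\OO_\XX,
\]
whose middle arrow is multiplication, is therefore the identity. So $\rho^*$ is injective on cohomology, and a class in $H^i(X,\OO_X)$ which vanishes on $Y$ is zero. Hence the first map of \eqref{eq:final} is bijective.

The morphism $f$ has finite cohomological dimension after every affine base change. So $Rf_*$ satisfies the projection formula and has a right adjoint $f^!$ on the unbounded derived categories of complexes with quasicoherent cohomology \cite[Cor 4.12, Thm 4.14]{HR}. The projection formula gives $Rf_*Lf^*\cong\Id$, so $Lf^*$ is fully faithful. In an adjoint triple the left adjoint is fully faithful if and only if the right adjoint is. Thus the counit $Rf_*f^!\to\Id$ is an isomorphism.
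\end{proof}

\begin{cor}\label{cor:kollar}
Let $f\colon X\to S$ be a proper dominant morphism of regular integral noetherian schemes. Suppose that the generic fibre has dimension $d$ and that its function field is of linear type. Then
\[
R^df_*\omega_{X/S}\cong\OO_S,\qquad R^if_*\omega_{X/S}=0\quad\text{for }i\ne d.
\]
If $f$ is flat, every scheme-theoretic fibre $X_s$ has $H^0(X_s,\OO)=\kappa(s)$ and $H^i(X_s,\OO)=0$ for $i>0$.
\end{cor}
\begin{proof}
The morphism is a local complete intersection, so $f^!\OO_S=\omega_{X/S}[d]$ with $\omega_{X/S}$ invertible. The statement on fibres is base change for $Rf_*\OO_X$.
\end{proof}

\begin{rem}
Suppose that $S$ and $\XX$ are smooth and proper over an algebraically closed field and that $\XX$ is tame and Deligne--Mumford. By the smooth Serre duality of \cite{Ni}, the Main Theorem then says that $Rf_*\omega_\XX[\dim\XX]\cong\omega_S[\dim S]$.
\end{rem}

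\section{Applications and computations}

\subsection{Degenerations and fields of invariants}

\begin{ex}{\textbf{(Severi--Brauer varieties, quadrics, tori)}}
Let $X$ be a regular proper flat model, over any discrete valuation ring, of a Severi--Brauer variety, of a smooth quadric of positive dimension, or of a compactified torsor under a torus. By Corollary \ref{cor:kollar} the structure sheaf of its special fibre has the cohomology of a point. The special fibre may be non-reduced, the residue field imperfect, and the splitting field wildly ramified. The same holds for iterated fibrations with such generic fibres, for instance for conic bundles and quadric bundles over a rational variety.
\end{ex}

\begin{ex}{\textbf{(Noether's problem)}}\label{ex:noether}
Let $V$ be a faithful representation of a finite group $H$ over $K$. By the no-name lemma $K(V)^H$ is stably isomorphic to the function field of $\GL(V)/H$, so it is of linear type. Hence every regular proper model $X$ of $\mathbb Q_p(V)^H$ over $\mathbb Z_p$ has $H^i(X,\OO_X)=0$ for $i>0$.

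For every $p$, Saltman \cite{Sa} found $p$-groups $H$ for which the unramified Brauer group of $\overline{\mathbb Q}_p(V)^H$ is a non-zero $p$-group. For these groups no multiple prime to $p$ of the diagonal decomposes, even over the algebraic closure. The vanishing therefore does not come from a decomposition of the diagonal.
\end{ex}

\subsection{Moduli of vector bundles}

\begin{ex}{\textbf{(Bundles with fixed determinant)}}
Let $C$ be a smooth projective geometrically connected curve of genus at least two over $K$. Let $M$ be the moduli space of stable bundles of rank $n\ge2$ with determinant a fixed line bundle $\Lambda$. We make no coprimality assumption on $n$ and $\deg\Lambda$. After twisting by a power of $\omega_C$, all these bundles $E$ are globally generated and have $H^1(E)=0$.

The projective spaces of lines in $\Hom(\OO_C^{\oplus(n-1)},E)$ form a Severi--Brauer scheme over $M$. A general point of it is a subbundle with quotient $\Lambda$. So its total space is birational to the projective space of lines in $\Ext^1(\Lambda,\OO_C^{\oplus(n-1)})$, and $K(M)/K$ is of linear type. The Main Theorem applies to every regular proper model of $M$ over a regular scheme with function field $K$, however the curve degenerates.
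\end{ex}

\subsection{The hypotheses}

\begin{ex}{\textbf{(A wild total space)}}
Let $R\subset R'$ be a totally ramified Galois extension of complete discrete valuation rings, with residue characteristic $p$ and group $G=\mathbb Z/p$. The stack $[\Spec R'/G]$ is regular, and it is proper and birational over $\Spec R$. The trace $R'\to R$ is not surjective, so $R^2f_*\OO=H^2(G,R')\ne0$. Thus the good moduli space cannot be replaced by a coarse one, although wild groups are allowed in the description of the generic fibre, as in Example \ref{ex:noether}.
\end{ex}

\begin{ex}{\textbf{(A non-split unipotent group)}}
Let $p$ be odd and $K=\mathbb F_p(t)$. The equation $y^p=x+tx^p$ defines a smooth connected unipotent group. Its closure in $\PP^2_K$ is a regular curve of arithmetic genus $(p-1)(p-2)/2>0$. So the condition on the unipotent radical of the acting group cannot be dropped, even for $S=\Spec K$.
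\end{ex}

\begin{rem}\label{rem:open}
The proof of the Main Theorem uses only that the function field is acyclic. We do not know whether every smooth projective separably rationally connected variety is acyclic, and we do not know it even for varieties that become rational over $K^s$. For the latter, the missing step is descent of acyclicity along a cyclic extension of degree $p$, which is not $\chi$-split.
\end{rem}

\end{document}
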